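# A short proof of metastability for diffusions with repelling invariant hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koralov and Liu determined the metastable distributions of a small non-degenerate perturbation of a diffusion with repelling invariant hypersurfaces. We give a short proof of their theorem under the same hypotheses. Using an explicit Lyapunov function and one test function per domain, we show that the masses of the domains solve the forward equation of a reversible Markov chain, up to an error that does not accumulate in time. This gives a stronger result: an approximation that is uniform over all large times, including the critical time scales.

## 1. Setting and results

### 1.1 Setting

Let $v_0,\dots,v_d$ and $\tilde v_0,\dots,\tilde v_d$ be $C^8$ vector fields on $\mathbb R^d$, viewed as first-order operators. For $\varepsilon\ge0$, let $X^\varepsilon$ be the diffusion with generator
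$$L^\varepsilon=L+\varepsilon^2\tilde L,\qquad L=v_0+\tfrac12\sum_{i=1}^d v_i^2,\qquad \tilde L=\tilde v_0+\tfrac12\sum_{i=1}^d\tilde v_i^2 .$$
Let $S_1,\dots,S_m$ be disjoint compact connected $C^9$ hypersurfaces with union $\Sigma$. Let $D_1,\dots,D_{m+1}$ be the components of $D=\mathbb R^d\setminus\Sigma$. The hypotheses are those of [KL].

- **(a)** On $\Sigma$, the field $v_0$ is tangent to $\Sigma$, and the span of $v_1,\dots,v_d$ is the tangent space.
- **(b)** On $D$, the fields $v_1,\dots,v_d$ span $\mathbb R^d$.
- **(c)** For some $c>0$ and all $x,\xi$, we have $\sum_{i=1}^d\langle v_i(x),\xi\rangle^2\ge c\min\{\operatorname{dist}(x,\Sigma)^2,1\}|\xi|^2$.
- **(d)** The fields $\tilde v_1,\dots,\tilde v_d$ span $\mathbb R^d$ everywhere.
- **(e)** The fields $v_1,\dots,v_d,\tilde v_0,\dots,\tilde v_d$ and the first derivatives of $\tilde v_1,\dots,\tilde v_d$ are bounded. The drift $b=v_0+\frac12\sum_{i=1}^d(Dv_i)v_i$ satisfies $\langle b(x),x\rangle\le-c|x|$ for some $c>0$ and all large $|x|$.

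Near $S=S_k$, use coordinates $(y,z)$, where $y\in S$ is the nearest point and $z$ is the signed distance. By (a), each $v_i$ is locally a combination of the commuting fields $\partial_{y_1},\dots,\partial_{y_{d-1}},z\partial_z$. So $L$ is a polynomial of degree two in these fields, with no constant term. Freezing its coefficients at $z=0$ gives an operator on $S\times\mathbb R$,
$$M=L_y+\alpha(y)z^2\partial_z^2+\beta(y)z\partial_z+z\,\mathcal D_y\partial_z, \tag{1}$$
where $L_y$ is the restriction of $L$ to $S$ and $\mathcal D_y$ is a vector field on $S$.

As in [FK1, KL], the *critical value* $\gamma_k$ is defined as the nonzero number $\gamma$ such that
$$M(\varphi(y)z^\gamma)=0\quad\text{on }\{z>0\}\quad\text{for some positive }\varphi\in C^6(S). \tag{2}$$
We fix such a $\varphi$ for each surface, depending only on $L$. We assume that all surfaces are *repelling*, that is, $\gamma_k<0$. We label them so that
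$$-\infty=:\gamma_{m+1}<\gamma_m\le\dots\le\gamma_1<\gamma_0:=0 .$$

Write $i\sim j$ if $D_i$ and $D_j$ share a boundary surface $S_{ij}$, and denote the critical value of that surface by $-\kappa_{ij}$. This graph is connected and has $m+1$ vertices and $m$ edges, so it is a tree. Let $\mu_j$ be the invariant probability measure of $X^0$ in $D_j$, and let $\mu^\varepsilon$ be that of $X^\varepsilon$ for small $\varepsilon>0$. Their existence and uniqueness are shown in §3.

### 1.2 Previous results

Freidlin and Koralov introduced the critical values in this setting and estimated transition probabilities and times near an invariant surface [FK1]. In [FK2] they described the metastable distributions for invariant manifolds of codimension at least two, leaving open the case of separating repelling hypersurfaces. Koralov and Liu settled that case.

**Theorem 1** ([KL, Theorem 1]). *Under the above hypotheses there is a positive probability vector $w=(w_1,\dots,w_{m+1})$, depending only on $L$, with the following properties.*

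*Let $i,k\in\{1,\dots,m+1\}$ with $\gamma_{k-1}>\gamma_k$. Let $I=\mathcal I_k(i)$ be the set of vertices joined to $i$ by paths whose edges have critical values greater than $\gamma_k$. If $\varepsilon^{\gamma_{k-1}}\ll t(\varepsilon)\ll\varepsilon^{\gamma_k}$, with no upper restriction when $k=m+1$, then as $\varepsilon\downarrow0$,*
$$\operatorname{Law}_x\big(X^\varepsilon_{t(\varepsilon)}\big)\longrightarrow\frac{\sum_{j\in I}w_j\mu_j}{\sum_{j\in I}w_j}$$
*weakly, uniformly for $x$ in compact subsets of $D_i$. Moreover, $\mu^\varepsilon\to\sum_{j=1}^{m+1}w_j\mu_j$ weakly.*

To my knowledge, the proof in [KL] is the only one available. It first establishes pointwise boundary asymptotics for the densities of the $\mu_j$. It combines these with the estimates of [FK1, FK2] in an excursion analysis, which gives exit probabilities and the conditional moments and limit laws of exit times. It then applies a general metastability theory for semi-Markov processes, with two inductions over subtrees.

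### 1.3 What is new

We prove the following statement directly, and deduce Theorem 1 from it in §6.

**Theorem 2.** *Under the same hypotheses there are numbers $J_{ij}>0$, depending only on $L$, and numbers $\rho_{ij}=\rho_{ji}>0$, defined for $i\sim j$, with the following property. Let $Q_\varepsilon$ be the generator of the Markov chain on the tree with jump rates*
$$Q_\varepsilon(i,j)=\rho_{ij}\,\varepsilon^{\kappa_{ij}}J_{ij},\qquad i\sim j.$$
*Then for every $i$, every compact $K\subset D_i$, every $f\in C_b(\mathbb R^d)$ and every $T(\varepsilon)\to\infty$,*
$$\lim_{\varepsilon\downarrow0}\ \sup_{x\in K}\ \sup_{t\ge T(\varepsilon)}\Big|\mathrm E_xf(X^\varepsilon_t)-\sum_je^{tQ_\varepsilon}(i,j)\,\mu_j(f)\Big|=0 .$$

This covers the critical scales $t\asymp\varepsilon^{\gamma_k}$, which Theorem 1 excludes. The proof needs no density asymptotics, excursions, exit times, semi-Markov processes or induction over scales. It rests on two observations.

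1. Freezing the coefficients in the natural test function causes a normalized error of order $(|z|+\varepsilon)^{1-\kappa}$. A Lyapunov function controls $(|z|+\varepsilon)^{-s}$ for every $0<s<\kappa$. The error is therefore uniformly integrable and needs no correction.
2. A reversible generator on $m+1$ states satisfies $\int_0^\infty\|Qe^{tQ}\|\,dt\le m$, however different its rates are. This handles all time scales at once.

Several ideas are borrowed. The coordinate $\varphi^{1/\gamma}z$ and the analysis of the layer $|z|\asymp\varepsilon$ come from [FK1, FK2]. Reflection symmetry and detailed balance on the tree are used in [KL]. Negative powers of the distance as Lyapunov functions go back to [BS]. Following the masses of wells by test functions is an idea from [ET, ST]; see also [LMS]. No result from these papers is used in the proofs.

### 1.4 Standard facts

We use three textbook facts.

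**(F1) Elliptic theory** [GT, Chapters 3 and 6]. For elliptic operators with $C^1$ coefficients and no zeroth-order term, we use the weak and strong maximum principles, solvability of the Dirichlet problem, and the interior and boundary Schauder estimates. We apply them on cylinders $S\times[z_1,z_2]$, which are diffeomorphic to closed tubes around $S$ in $\mathbb R^d$.

**(F2) Harris' theorem.** Let $\mathcal L$ be an elliptic diffusion generator with $C^2$ coefficients on a connected open set $O\subset\mathbb R^d$. Suppose that $V\ge1$ is $C^2$, has compact sublevel sets in $O$, and satisfies $\mathcal LV\le C-cV$ with $c>0$. Then the diffusion $X$ stays in $O$ for all time, and $\mathrm E_xV(X_t)\le V(x)+C/c$. It has a unique invariant probability measure $\mu$. This measure has full support, $\mu(V)<\infty$, and for some $C',c'>0$,
$$\|\operatorname{Law}_x(X_t)-\mu\|_{TV}\le C'e^{-c't}V(x).$$
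This is Itô's formula together with [HM]; ellipticity supplies irreducibility and the minorization on compact sets.

**(F3) Continuous dependence.** Let $P^\varepsilon_t$ be the semigroup of $X^\varepsilon$. If $\varepsilon_n\to0$ and $\nu_n\to\nu$ weakly, then $\nu_nP_T^{\varepsilon_n}\to\nu P^0_T$ weakly for each fixed $T$. This holds because the coefficients are locally Lipschitz and (e) excludes explosion.

Below, $c$ and $C$ denote positive constants that do not depend on $\varepsilon$ or on time.

## 2. The operator near a surface

Fix a surface $S$ and put $\kappa=-\gamma>0$. From now on we **replace $z$ by $\varphi(y)^{1/\gamma}z$**. This change is linear in $z$, so it commutes with freezing the coefficients. The operator $M$ keeps the form (1), and all coefficients remain at least $C^2$. Equation (2) becomes $Mz^{-\kappa}=0$, which says that $\beta=(1+\kappa)\alpha$.

Let $a(y)$ be the coefficient of $\partial_z^2$ in $\tilde L$ at $z=0$. It is positive by (d). Define
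$$N_\varepsilon=M+\varepsilon^2a(y)\partial_z^2 .$$
This operator commutes with the reflection $z\mapsto-z$. If $N_1F=0$, then $N_\varepsilon$ annihilates $F(y,z/\varepsilon)$. On functions of $z$ alone,
$$N_\varepsilon F=\alpha(y)\big(z^2F''+(1+\kappa)zF'\big)+\varepsilon^2a(y)F''. \tag{3}$$

*Ellipticity.* Let $\Phi_{y,z}(\zeta,\tau)$ be the principal symbol of $L$ at the covector $\zeta\cdot dy+\tau\,dz/z$. It extends continuously to $z=0$. By (c), $\Phi_{y,0}(\zeta,\tau)\ge c\tau^2$. By (a), $\Phi_{y,0}(\zeta,0)>0$ for $\zeta\ne0$. Hence $\Phi_{y,0}$ is positive definite, and in particular $\alpha>0$. The symbol of $N_\varepsilon$ at $\zeta\cdot dy+\tau\,dz$ is $\Phi_{y,0}(\zeta,z\tau)+\varepsilon^2a\tau^2$. So $N_\varepsilon$ is elliptic wherever $(z,\varepsilon)\ne(0,0)$.

*The freezing error.* Choose $\delta>0$ so that the tubes $\{|z|\le\delta\}$ around the surfaces are well defined and disjoint. Put
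$$r=|z|+\varepsilon,\qquad [F]=\sum_{k+l\le2}r^k\,|\partial_z^k\nabla_y^lF| .$$
In the tube, for $0\le\varepsilon\le1$,
$$|(L^\varepsilon-N_\varepsilon)F|\le Cr\,[F]. \tag{4}$$
Indeed, $L-M$ is a polynomial in $\partial_y$ and $z\partial_z$ with coefficients $O(|z|)$. In $\varepsilon^2(\tilde L-a\partial_z^2)$, the coefficient of $\partial_z^2$ is $O(\varepsilon^2|z|)=O(r^3)$. Every other term has a coefficient $O(r^2)$ and at most one $z$-derivative.

Fix a smooth even cutoff $\chi(z)\in[0,1]$, equal to $1$ for $|z|\le\delta/2$ and supported in $\{|z|<\delta\}$. Products with $\chi$ are extended by zero outside the tube. For each surface, also fix $s$ with
$$\max(\kappa-1,0)<s<\kappa .$$

## 3. A Lyapunov function

Write $\langle x\rangle=\sqrt{1+|x|^2}$. For a large constant $A$, define
$$V_\varepsilon(x)=e^{\langle x\rangle/A}+\sum_{S}\chi(z)\,(z^2+A\varepsilon^2)^{-s/2},$$
where the sum runs over the surfaces. As $\varepsilon\downarrow0$, $V_\varepsilon$ increases to $V_0$, which is infinite on $\Sigma$.

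**Lemma 3.** *For $A$ large and some $\varepsilon_0>0$, we have $L^\varepsilon V_\varepsilon\le C-cV_\varepsilon$ on $\mathbb R^d$ for $0<\varepsilon\le\varepsilon_0$, and on $D$ for $\varepsilon=0$.*

*Proof.* It suffices to treat each summand. For $U=e^{\langle x\rangle/A}$, hypothesis (e) gives
$$\frac{A\,L^\varepsilon U}{U}\le\frac{\langle b,x\rangle}{\langle x\rangle}+C\Big(\frac1A+\frac1{\langle x\rangle}+\varepsilon^2\Big),$$
with $C$ independent of $A$. This is at most $-c$ outside a ball if $A$ is large and $\varepsilon_0$ is small.

For $W=(z^2+A\varepsilon^2)^{-s/2}$, put $\theta=z^2/(z^2+A\varepsilon^2)\in[0,1]$. By (3),
$$
\begin{aligned}
\frac{N_\varepsilon W}{sW}&=\alpha\theta\big((s+2)\theta-(\kappa+2)\big)+\frac aA(1-\theta)\big((s+1)\theta-(1-\theta)\big)\\
&\le-\Big(\alpha(\kappa-s)-\frac{(s+1)a}{A}\Big)\theta-\frac aA(1-\theta)^2 .
\end{aligned}
$$
Fix $A$ so large that the bracket multiplying $\theta$ is positive on every surface. Then $N_\varepsilon W\le-cW$.

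Since $[W]\le CW$, (4) gives $L^\varepsilon W\le-cW/2$ where $r\le r_0$, for some $r_0\in(0,\delta/2)$. Where $r\ge r_0$, the function $\chi W$ and its first two derivatives are bounded uniformly in $\varepsilon$. ∎

We can now apply (F2) to $X^0$ on each $D_j$, and to $X^\varepsilon$ on $\mathbb R^d$. This gives the measures $\mu_j$ and $\mu^\varepsilon$, with $\mu_j(V_0)<\infty$. It also gives, for each compact $K\subset D$, a constant $B$ such that
$$\mathrm E_xV_\varepsilon(X^\varepsilon_t)\le B\qquad(x\in K,\ t\ge0,\ 0\le\varepsilon\le\varepsilon_0). \tag{5}$$

**Lemma 4 (local equilibrium).** *Let $\varepsilon_n\downarrow0$, $t_n\to\infty$ and $x_n\in K$. Along a subsequence, $\nu_n=\operatorname{Law}_{x_n}(X^{\varepsilon_n}_{t_n})$ converges weakly to $\sum_j\pi_j\mu_j$ for some probability vector $\pi$.*

*Suppose that $g^\varepsilon\in C(\mathbb R^d)$, that $g^\varepsilon\to g$ locally uniformly in $D$, and that $|g^\varepsilon|\le CV_\varepsilon^\vartheta$ with $0\le\vartheta<1$. Then $\nu_n(g^{\varepsilon_n})\to\sum_j\pi_j\mu_j(g)$ along this subsequence.*

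*Proof.* By (5), the laws are tight, so we may assume $\nu_n\to\nu$. Fix $T$. Along a further subsequence, the laws at times $t_n-T$ converge to some $\nu'$.

For each fixed $\varepsilon>0$ we eventually have $V_\varepsilon\le V_{\varepsilon_n}$, so (5) gives $\nu'(V_\varepsilon)\le B$. By monotone convergence, $\nu'(V_0)\le B$, and in particular $\nu'(D)=1$. By (F3), $\nu=\nu'P_T^0$. Hence $\pi_j:=\nu(D_j)=\nu'(D_j)$, and (F2) gives
$$\Big\|\nu-\sum_j\pi_j\mu_j\Big\|_{TV}\le CBe^{-cT}.$$
Letting $T\to\infty$ proves the first claim.

Since $\nu(D)=1$, the law of $g^{\varepsilon_n}$ under $\nu_n$ converges to the law of $g$ under $\nu$. These variables are uniformly integrable by (5), so their means converge. ∎

We next define the constants that determine the weights. For $i\sim j$, using the coordinates of $S_{ij}$, set
$$J_{ij}=\int_{D_i}L\big(\chi(z)|z|^{-\kappa}\big)\,d\mu_i. \tag{6}$$
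Since $M|z|^{-\kappa}=0$, (4) shows that the integrand is $O(|z|^{1-\kappa})$ in the tube. It is therefore $O(V_0)$, and the integral converges. The definition involves only $L$.

**Lemma 5.** $J_{ij}>0$.

*Proof.* Orient $z$ so that $z>0$ in $D_i$, and put $\psi=z^{-\kappa}-z^{-s}$. By (3) and (4),
$$L\psi=\alpha s(\kappa-s)z^{-s}+O(z^{1-\kappa}).$$
As $s>\kappa-1$, this is positive for $0<z\le z_0$, for some $z_0<\delta/2$.

Choose a smooth convex $F$ that vanishes on $(-\infty,\psi(z_0)+1]$ and has $F'=1$ near $+\infty$. Let $G=F(\psi)$ on $\{0<z<z_0\}$, and $G=0$ elsewhere in $D_i$. Convexity gives $LF(\psi)\ge F'(\psi)L\psi$. Hence $LG\ge0$ on $D_i$, with strict inequality near $S_{ij}$. Since $\mu_i$ has full support, $\mu_i(LG)>0$.

The function $f=G-\chi z^{-\kappa}$ equals a constant minus $z^{-s}$ near $S_{ij}$. Let $f_n=(1-\chi(nz))f$. Then $f_n\in C_c^2(D_i)$, so $\mu_i(Lf_n)=0$. The functions $(z\partial_z)^k\chi(nz)$, $k\le2$, are bounded uniformly in $n$, so $|Lf_n|\le CV_0$ uniformly in $n$. Dominated convergence gives $\mu_i(Lf)=0$. Thus $J_{ij}=\mu_i(LG)>0$. ∎

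## 4. The boundary layer

**Lemma 6.** *For each surface $S$ there are $\rho>0$ and $h\in C^2(S\times[0,\infty))$ with $N_1h=0$ and $h(\cdot,0)=\frac12$, such that*
$$|\partial_z^k\nabla_y^lh|\le C(1+z)^{-\kappa-k}\qquad(k+l\le2) \tag{7}$$
*and, as $\varepsilon\downarrow0$,*
$$h_\varepsilon(y,z):=\varepsilon^{-\kappa}h(y,z/\varepsilon)\longrightarrow\rho z^{-\kappa}\quad\text{in }C^2_{\rm loc}(S\times(0,\infty)). \tag{8}$$

*Proof. Barriers.* For $\sigma>0$ and $z\ge0$, let
$$H_\sigma(z)=\int_z^\infty(\sigma+u^2)^{-(1+\kappa)/2}\,du .$$
This function is positive and convex, and $z^\kappa H_\sigma(z)\to1/\kappa$ as $z\to\infty$. It solves $(\sigma+z^2)H''+(1+\kappa)zH'=0$, so (3) gives $N_1H_\sigma=(a-\sigma\alpha)H_\sigma''$. Let $H_-$ and $H_+$ correspond to $\sigma=\min(a/\alpha)$ and $\sigma=\max(a/\alpha)$. Then
$$N_1H_+\le0\le N_1H_- .$$

*Existence.* Solve $N_1h^{(n)}=0$ on $S\times(0,n)$, with boundary values $\frac12$ at $z=0$ and $0$ at $z=n$. The maximum principle gives $0\le h^{(n)}\le H_+/(2H_+(0))$. By the Schauder estimates, a subsequence converges in $C^2_{\rm loc}(S\times[0,\infty))$ to a solution $h$ with $h(\cdot,0)=\frac12$ and $0\le h\le CH_+$.

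*Derivative bounds.* We have $N_\varepsilon h_\varepsilon=0$ and $0\le h_\varepsilon\le Cz^{-\kappa}$. On compact subsets of $S\times(0,\infty)$, the operators $N_\varepsilon$, $0\le\varepsilon\le1$, are uniformly elliptic and their coefficients are bounded in $C^1$. So $(h_\varepsilon)_{0<\varepsilon\le1}$ is bounded in $C^{2,1/2}_{\rm loc}$. Evaluating the derivatives of $h_\varepsilon$ at $z=1$ gives (7) at height $1/\varepsilon$, hence for all $z\ge1$. For $z\le1$, (7) holds by continuity.

*The limit.* Put $R(z)=\min_yh(y,z)/H_-(z)$. This function is nonnegative and bounded, and $R(0)>0$. For any $z_1\ge0$, the function $h-R(z_1)H_-$ is a supersolution, is nonnegative at $z=z_1$, and tends to zero at infinity. By the maximum principle it is nonnegative for $z\ge z_1$. Hence $R$ is nondecreasing, and $\rho:=R(\infty)/\kappa$ lies in $(0,\infty)$.

Let $h_0$ be any subsequential $C^2_{\rm loc}$ limit of $h_\varepsilon$ as $\varepsilon\downarrow0$. Then $Mh_0=0$, and
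$$\min_yh_0(y,z)=\lim_{\varepsilon\downarrow0}\varepsilon^{-\kappa}R(z/\varepsilon)H_-(z/\varepsilon)=\rho z^{-\kappa}.$$
So $h_0-\rho z^{-\kappa}$ is nonnegative, is annihilated by $M$, and vanishes somewhere. As $S$ is connected, it vanishes identically by the strong maximum principle. This proves (8). ∎

Write $\rho_{ij}=\rho_{ji}$ for the constant $\rho$ of the surface $S_{ij}$. Together with (6), this defines $Q_\varepsilon$.

## 5. Proof of Theorem 2

### Step 1. Test functions

In the tube around $S_{ij}$, put $\omega_{ij}=\omega_{ji}=\chi(z)h(y,|z|/\varepsilon)$. Define on $D$
$$u_j^\varepsilon=\mathbf 1_{D_j}+\sum_{i\sim j}(\mathbf 1_{D_i}-\mathbf 1_{D_j})\,\omega_{ij}.$$
These functions are uniformly bounded, and $u_j^\varepsilon\to\mathbf 1_{D_j}$ locally uniformly in $D$ by (7).

Near $S_{ij}$, orient $z$ so that $z>0$ in $D_i$. There $u_j^\varepsilon-\frac12$ is the odd extension of $h(y,z/\varepsilon)-\frac12$. At $z=0$, the equation $N_1h=0$ reads $a\,\partial_z^2h=-L_yh=0$, because $h(\cdot,0)$ is constant. So the odd extension is $C^2$. Thus $u_j^\varepsilon$ extends to a $C^2$ function on $\mathbb R^d$ whose gradient has compact support.

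By construction,
$$L^\varepsilon u_j^\varepsilon=\sum_{i\sim j}\rho_{ij}\varepsilon^{\kappa_{ij}}g_{ij}^\varepsilon,\qquad g_{ij}^\varepsilon=\rho_{ij}^{-1}(\mathbf 1_{D_i}-\mathbf 1_{D_j})\,L^\varepsilon\big(\chi(z)h_\varepsilon(y,|z|)\big). \tag{9}$$
The function $g_{ij}^\varepsilon=-g_{ji}^\varepsilon$ extends continuously to $\mathbb R^d$, since $u_j^\varepsilon$ is $C^2$. By (8),
$$g_{ij}^\varepsilon\longrightarrow(\mathbf 1_{D_i}-\mathbf 1_{D_j})\,L\big(\chi|z|^{-\kappa}\big)\quad\text{locally uniformly in }D. \tag{10}$$

By reflection symmetry, $N_\varepsilon$ annihilates $h_\varepsilon(y,|z|)$ on both sides of the surface. By (7), $[h_\varepsilon]\le Cr^{-\kappa}$. Hence (4) gives $|g_{ij}^\varepsilon|\le Cr^{1-\kappa}$ for $|z|\le\delta/2$, where we also have $V_\varepsilon\ge cr^{-s}$. Elsewhere $g_{ij}^\varepsilon$ is uniformly bounded. Therefore
$$|g_{ij}^\varepsilon|\le CV_\varepsilon^\vartheta,\qquad\vartheta=\frac{\max(\kappa-1,0)}s<1. \tag{11}$$

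### Step 2. The equation for the masses

Fix a compact $K\subset D$. For $x\in K$, put
$$p_j(t)=\mathrm E_xu_j^\varepsilon(X_t^\varepsilon),\qquad\eta_{ij}(t)=\mathrm E_xg_{ij}^\varepsilon(X_t^\varepsilon)-\big(p_i(t)J_{ij}-p_j(t)J_{ji}\big).$$
Itô's formula and (9) give
$$\dot p_j=\sum_{i\sim j}\rho_{ij}\varepsilon^{\kappa_{ij}}\big(p_iJ_{ij}-p_jJ_{ji}+\eta_{ij}\big). \tag{12}$$
We have $\eta_{ij}=-\eta_{ji}$. By (5) and (11), $\eta$ is bounded uniformly in $x\in K$, $t\ge0$ and $\varepsilon$.

We claim that as $(\varepsilon,t)\to(0,\infty)$ in any manner, uniformly in $x\in K$,
$$\eta_{ij}(t)\to0\qquad\text{and}\qquad\mathrm E_xf(X_t^\varepsilon)-\sum_jp_j(t)\mu_j(f)\to0. \tag{13}$$
Take any sequence $(\varepsilon_n,t_n,x_n)$ as in Lemma 4, and pass to the subsequence given there. Applying that lemma to $u_j^\varepsilon$, $f$ and $g_{ij}^\varepsilon$, and using (6), (10) and (11), we get
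$$p_j\to\pi_j,\qquad\mathrm E_xf(X_t^\varepsilon)\to\sum_j\pi_j\mu_j(f),\qquad\mathrm E_xg_{ij}^\varepsilon(X_t^\varepsilon)\to\pi_iJ_{ij}-\pi_jJ_{ji}.$$
So every sequence has a subsequence along which (13) holds, which proves the claim.

### Step 3. The errors do not accumulate

For an antisymmetric function $\eta$ on the edges, consider the equations
$$\xi_iJ_{ij}-\xi_jJ_{ji}=\eta_{ij}\qquad(i\sim j). \tag{14}$$
The graph is a tree and all $J_{ij}$ are positive. So for each prescribed $\xi_1$ there is a unique solution, found by solving outward from vertex $1$. We use this twice.

First take $\eta=0$ and $\xi_1>0$, and normalize. This gives a positive probability vector $w$ with
$$w_iJ_{ij}=w_jJ_{ji}\qquad(i\sim j). \tag{15}$$
**It depends only on $L$.** Since $\rho_{ij}=\rho_{ji}$, the generator $Q=Q_\varepsilon$ is reversible with respect to $w$ for every $\varepsilon$.

Next take $\eta=\eta(t)$ and $\xi_1=0$. The solution $\xi(t)$ is a fixed linear function of $\eta(t)$. In row-vector notation, (12) becomes $\dot p=(p+\xi)Q$. Hence
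$$p(t)-p(0)e^{tQ}=\int_0^t\xi(\tau)\,Qe^{(t-\tau)Q}\,d\tau. \tag{16}$$

Give row vectors the inner product $\langle q,q'\rangle=\sum_jq_jq_j'/w_j$, and use the associated vector and operator norms. By reversibility, the map $q\mapsto qQ$ is self-adjoint, and
$$-\langle qQ,q\rangle=\sum_{\text{edges }\{i,j\}}w_iQ(i,j)\Big(\frac{q_i}{w_i}-\frac{q_j}{w_j}\Big)^2. \tag{17}$$
Its eigenvalues are therefore $0,-\lambda_1,\dots,-\lambda_m$, with all $\lambda_l>0$. It follows that $\|e^{tQ}\|\le1$ and
$$\int_0^\infty\|Qe^{tQ}\|\,dt\le\sum_{l=1}^m\int_0^\infty\lambda_le^{-\lambda_lt}\,dt=m .$$

Splitting the integral in (16) at a time $\tau_0$ now gives
$$\sup_{t\ge0}\|p(t)-p(0)e^{tQ}\|\le C\tau_0\|Q\|+m\sup_{\tau\ge\tau_0}\|\xi(\tau)\| .$$
Since all $\kappa_{ij}$ are positive, $\|Q_\varepsilon\|\to0$. Choose $\tau_0=\|Q_\varepsilon\|^{-1/2}$. The first term then tends to zero, and so does the second by (13), uniformly in $x\in K$.

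Finally, if $K\subset D_i$, then $p(0)=(u_j^\varepsilon(x))_j$ tends to the $i$-th coordinate vector $e_i$, uniformly on $K$. So
$$\sup_{x\in K}\ \sup_{t\ge0}\|p(t)-e_ie^{tQ_\varepsilon}\|\to0.$$
Together with the second limit in (13), this proves Theorem 2. ∎

## 6. Proof of Theorem 1

Let $w$ be given by (15), and let $i$, $k$, $I$ and $t=t(\varepsilon)$ be as in the theorem. Note that $t(\varepsilon)\to\infty$. Put $q(t)=e_ie^{tQ_\varepsilon}$. By Theorem 2, it suffices to show that $q(t(\varepsilon))$ converges to $w$ conditioned on $I$.

*No mass leaves $I$.* If $k=m+1$, then $I$ is the whole tree. Otherwise every edge leaving $I$ has critical value at most $\gamma_k$, and hence jump rate $O(\varepsilon^{-\gamma_k})$. Therefore
$$\sum_{j\notin I}q_j(t)\le Ct\,\varepsilon^{-\gamma_k}\to0.$$

*The mass equilibrates in $I$.* By the spectral theorem,
$$-\langle q(t)Q_\varepsilon,q(t)\rangle\le\|e_i\|^2\sup_{\lambda\ge0}\lambda e^{-2\lambda t}\le C/t .$$
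Every edge $\{j,l\}$ inside $I$ has critical value at least $\gamma_{k-1}$, and hence jump rate at least $c\,\varepsilon^{-\gamma_{k-1}}$. By (17),
$$\Big(\frac{q_j(t)}{w_j}-\frac{q_l(t)}{w_l}\Big)^2\le\frac{C\varepsilon^{\gamma_{k-1}}}{t}\to0 .$$

Since $I$ is connected, these two estimates give $q_j(t)\to w_j/\sum_{l\in I}w_l$ for $j\in I$, and $q_j(t)\to0$ for $j\notin I$. This proves the first assertion.

For the second, fix $\varepsilon$ and let $t\to\infty$. Then $\mathrm E_xf(X_t^\varepsilon)\to\mu^\varepsilon(f)$ by (F2), and $e^{tQ_\varepsilon}(i,j)\to w_j$. So $|\mu^\varepsilon(f)-\sum_jw_j\mu_j(f)|$ is at most the supremum in Theorem 2, which tends to zero as $\varepsilon\downarrow0$. ∎

## References

- **[BS]** P. H. Baxendale and D. W. Stroock, *Large deviations and stochastic flows of diffeomorphisms*, Probab. Theory Related Fields 80 (1988), 169–215.
- **[ET]** L. C. Evans and P. R. Tabrizian, *Asymptotics for scaled Kramers–Smoluchowski equations*, SIAM J. Math. Anal. 48 (2016), 2944–2961.
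- **[FK1]** M. Freidlin and L. Koralov, *Perturbations of parabolic equations and diffusion processes with degeneration: boundary problems, metastability, and homogenization*, Ann. Probab. 51 (2023); arXiv:2112.14224.
- **[FK2]** M. Freidlin and L. Koralov, *Metastability in parabolic equations and diffusion processes with a small parameter*, arXiv:2403.12333.
- **[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[HM]** M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkhäuser, 2011; arXiv:0810.2777.
- **[KL]** L. Koralov and C. Liu, *Limiting behavior of randomly perturbed diffusions with invariant repelling surfaces*, arXiv:2602.07157.
- **[LMS]** C. Landim, D. Marcondes and I. Seo, *A resolvent approach to metastability*, arXiv:2102.00998.
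- **[ST]** I. Seo and P. Tabrizian, *Asymptotics for scaled Kramers–Smoluchowski equations in several dimensions with general potentials*, arXiv:1808.09108.
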